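\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Critical exponents for the semilinear difference wave equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation $v_{tt}=\Delta v+|v|^{p}$ on the lattice $Z^{d}$ is studied for small initial data with bounded support. The powers for which all such solutions are global are determined in dimensions two and three: they are $p>7/2$ and $p\geq 1+\sqrt{2}$, respectively. Both answers differ from the Euclidean ones. On $Z^{2}$ the critical exponent is smaller than the Strauss exponent. On $Z^{3}$ the two exponents coincide, but small solutions at the critical power do not blow up. For $d\geq 5$ blow-up occurs for all $p<1+4/d$, and this range extends beyond the Strauss exponent.
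\end{abstract}

\textbf{I. Introduction. }Linear waves on $Z^{d}$ and in $R^{d}$ behave differently at large times. Islami and Vainberg \cite{iv} showed that the local asymptotics on $Z^{2}$ contains oscillating terms, which come from branch points of the resolvent and have no Euclidean counterpart. Schultz \cite{sch} showed that the lattice also widens the wave front and creates caustics behind it. We show that such linear effects decide whether a small nonlinear wave exists for all time. The problem is
\begin{equation}
v_{tt}=\Delta v+|v|^{p},\quad t>0,\ x\in Z^{d};\qquad v|_{t=0}=\varepsilon g,\quad v_{t}|_{t=0}=\varepsilon f.  \label{1}
\end{equation}
Here $\Delta u(x)=\sum_{|y-x|=1}(u(y)-u(x))$, $p>1$, $\varepsilon >0$, and $f,g$ are real functions with bounded supports. This is an ordinary differential equation in $l^{\infty }(Z^{d})$. Its solution either is global or blows up, i.e., becomes unbounded in finite time. Let us call $p$ a \emph{global power} if for all $f,g$ the solution is global when $\varepsilon $ is small enough.

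In the continuous case the global powers are described by the Strauss conjecture \cite{st}, which is now a theorem. They are exactly the numbers $p>p_{S}(d)$, where $p_{S}(d)$ is the positive root of
\begin{equation*}
(d-1)p^{2}-(d+1)p-2=0.
\end{equation*}
Thus $p_{S}(2)=(3+\sqrt{17})/2=3.56...$ and $p_{S}(3)=1+\sqrt{2}$. The exponent was found by John \cite{j} for $d=3$ and by Glassey \cite{g} for $d=2$. In higher dimensions blow-up is due to Sideris \cite{si}, and global existence in full generality to Georgiev, Lindblad and Sogge \cite{gls}. At $p=p_{S}(d)$ there is blow-up in every dimension \cite{sc}, \cite{yz}, \cite{z}.

Much less is known on the lattice. The decay rates of the fundamental solution were found in \cite{sch}, \cite{bch}, \cite{you}, and global existence and scattering for sufficiently large powers were derived from such estimates in \cite{bch}, \cite{w}. Blow-up of small solutions is known in Kato's range \cite{k}, $p\leq (d+1)/(d-1)$; see \cite{mps}, and \cite{m} for a scheme with discrete time. Energy criteria for blow-up are given in \cite{tz}. As far as we know, the critical exponent has not been identified for any $d\geq 2$.

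We prove the following (Theorems \ref{tblow} and \ref{tlast}):
\begin{equation*}
\begin{array}{ll}
d=2: & p\text{ is a global power if and only if }p>7/2; \\
d=3: & p\text{ is a global power if and only if }p\geq 1+\sqrt{2}; \\
d\geq 4: & \text{no }p<1+4/d\text{ is a global power.}
\end{array}
\end{equation*}
The quadratic polynomial above equals $4(d-4)/d^{2}$ at $p=1+4/d$, so $1+4/d>p_{S}(d)$ for $d\geq 5$. Hence the Euclidean answer is false on the lattice in every dimension $d\geq 2$, except possibly $d=4$. The lattice prevents blow-up in low dimensions and causes it in high dimensions. We do not determine the exact exponent for $d\geq 4$; it lies between $1+4/d$ and $1+4/(d-2)$.

Two mechanisms are responsible. First, the front of a lattice wave has width $t^{1/3}$. For $d=2$ its amplitude is $t^{-2/3}$, and its $p$-th power is integrable in space-time exactly when $p>7/2$. For $d=3$ the wider front also weakens the source $|v|^{p}$. However, the wave produced by this source has a front of its own, and repetition of the process recovers the Strauss exponent in the limit. Only a gain smaller than any power of $t$ survives, and it is enough to save the critical case. Second, short lattice waves travel slowly and fill the cone $|x|<t$ with oscillations of amplitude $t^{-d/2}$. The oscillating terms of \cite{iv} are these waves observed at a fixed point. A global solution cannot be larger on average than $t^{-2/(p-1)}$, and this leads to the exponent $1+4/d$.

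Global existence for $d=2$ is a short consequence of Schultz's estimate. For $d=3$ we prove a weighted estimate modeled on that of \cite{gls}, at an endpoint where the Euclidean estimate is false. The lattice has no Lorentz or scaling symmetry. Their role is taken by an exact identity for the evolution of $t-|x|^{2}/t$, combined with Hilbert's inequality. The proofs of blow-up can use neither positivity of the fundamental solution nor finite speed of propagation, since the lattice has neither. They rest on the test function method \cite{mp} with free waves as test functions, an idea used in the continuous case in \cite{yz}, \cite{z}, \cite{isw}. The new step for $d=2,3$ is an inequality which links the times $S$ and $S^{3}$. For $d\geq 4$ we show that a global solution would have to be nonradiating, and then we exclude this.

Section II contains estimates for the linear equation. The weighted estimate is proved in section III, and blow-up in section IV. The last section deals with global solutions and completes the proof of the main result.

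\textbf{II. Unperturbed problem. }We write $|\cdot |_{r}$ for the norm in $l^{r}(Z^{d})$, $\Vert \cdot \Vert _{r}$ for the norm in $L^{r}([0,\infty )\times Z^{d})$, and $\iint $ for $\int_{0}^{\infty }dt\sum_{x}$. The exponent dual to $r$ is $r^{\prime }$, and $\Box =\partial _{t}^{2}-\Delta $. We fix a smooth nonincreasing function $\chi $ on $R$ with $\chi (s)=1$ for $s\leq 1$ and $\chi (s)=0$ for $s\geq 2$. Let $\hat{u}(k)=\sum u(x)e^{-ikx}$. A function of $k$ on the torus and the corresponding Fourier multiplier are denoted by the same letter. Then
\begin{equation*}
-\Delta =\omega ^{2},\qquad \omega (k)=\Big(\sum_{j}(2-2\cos k_{j})\Big)^{1/2}.
\end{equation*}
Let $E(t)=\omega ^{-1}\sin (t\omega )$, and let $E(t,x)$ be its convolution kernel. The solution of $\Box u=F$ with zero data is
\begin{equation*}
\mathcal{E}F(t)=\int_{0}^{t}E(t-s)F(s)ds.
\end{equation*}
We use the following result of \cite{sch}.

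\begin{proposition}
\label{p1}$|E(t,x)|\leq C(1+t)^{-2/3}$ if $d=2$, and $|E(t,x)|\leq C(1+t)^{-7/6}$ if $d=3$.
\end{proposition}

The better rate $t^{-3/4}$, which is often quoted for $d=2$, holds only away from the front $|x|=t$. We need three more facts. The first one is a frequency localized form of the estimates near the front in \cite{sch}.

\begin{lemma}
\label{l1}Let $d\geq 2$. There is a small dyadic number $N_{0}$ such that for $0<N\leq N_{0}$, $t\geq 0$, $x\in R^{d}$, and smooth $a$ supported in $1/4\leq |k|\leq 4$,
\begin{equation*}
\Big|\int e^{i(t\omega (k)+xk)}a(k/N)dk\Big|\leq CN^{d}(1+Nt)^{-(d-1)/2}(1+N^{3}t)^{-1/2}.
\end{equation*}
The constant depends on bounds for finitely many derivatives of $a$.
\end{lemma}

\textbf{Proof.} We may assume that $Nt\geq 1$. Put $y=x/t$ and $k=N\rho n$, $|n|=1$. The phase becomes $Nt\Phi $, where
\begin{equation*}
\Phi =\rho +\rho \,yn-N^{2}\rho ^{3}b(n)+O(N^{4}),\qquad b(n)=\tfrac{1}{24}\sum n_{j}^{4}>0,
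\end{equation*}
and the expansion can be differentiated. If $|y|\notin \lbrack 1/2,2]$, the gradient of $\Phi $ is bounded away from zero, and the integral is $N^{d}O((Nt)^{-\infty })$. Otherwise $\Phi $ has two nondegenerate critical points in $n$, with critical values
\begin{equation*}
\Phi _{\pm }(\rho )=\rho (1\pm |y|)-N^{2}\rho ^{3}b(y/|y|)+O(N^{4}).
\end{equation*}
The stationary phase method in $n$ leaves $N^{d}(Nt)^{-(d-1)/2}$ times two integrals in $\rho $, with phases $Nt\Phi _{\pm }$ and amplitudes bounded in $C^{1}$. Since $|\Phi _{\pm }^{\prime \prime }|\geq cN^{2}$, van der Corput's lemma gives the last factor. The Lemma is proved.

The next statement is a substitute for finite speed of propagation. Put
\begin{equation*}
\varphi (x)=(1+\eta ^{2}|x|^{2})^{1/2},\qquad m_{b,w}(x)=1+(|x|-b)_{+}/w.
\end{equation*}

\begin{lemma}
\label{l2}a) There is $C_{0}>0$ such that for $0<\eta \leq 1$ and $\lambda =\eta +C_{0}\eta ^{3}$,
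\begin{equation*}
|e^{\varphi }\cos (t\omega )u|_{2}\leq e^{\lambda |t|}|e^{\varphi }u|_{2}.
\end{equation*}

b) Let $\hat{u}$ be supported in $N/2\leq \omega \leq 2N$, $N\leq 1$. If $b\geq 0$, $w\geq 1/N$ and $0\leq t\leq 2w^{3}$, then
\begin{equation*}
|m_{b+t,w}e^{it\omega }u|_{2}\leq C|m_{b,w}^{2}u|_{2}.
\end{equation*}
\end{lemma}

\textbf{Proof.} Add the midpoints of the edges to the lattice, and put
\begin{equation*}
\mathcal{D}u(x+\tfrac{e_{j}}{2})=u(x+e_{j})-u(x),\qquad \mathcal{D}u(x)=\sum_{j}\big[u(x+\tfrac{e_{j}}{2})-u(x-\tfrac{e_{j}}{2})\big]
\end{equation*}
for $x\in Z^{d}$. The operator $\mathcal{D}$ is skew-symmetric. If $u$ vanishes at the midpoints, then $e^{t\mathcal{D}}u=\cos (t\omega )u$ on $Z^{d}$. The symmetric part of $e^{\varphi }\mathcal{D}e^{-\varphi }$ has the entries $\mathcal{D}_{xy}\sinh (\varphi (x)-\varphi (y))$. Each midpoint has two neighbors, so the square of the norm of this part is at most
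\begin{equation*}
2\sup_{x}\sum_{j,\pm }\sinh ^{2}\big(\varphi (x\pm \tfrac{e_{j}}{2})-\varphi (x)\big)\leq \sup |\nabla \varphi |^{2}+C\eta ^{4}\leq \lambda ^{2}.
\end{equation*}
Here we used that the derivatives of $\varphi $ of order $j\geq 1$ are $O(\eta ^{j})$, and that the terms of order $\eta ^{3}$ cancel in the sum over the two signs. This proves a).

Next we show that
\begin{equation}
|m_{b+|t|,w}\cos (t\omega )u|_{2}\leq C|m_{b,w}^{2}u|_{2},\qquad w\geq 1,\ |t|\leq w^{3},  \label{2}
\end{equation}
for every $u$. Let $u_{j}$, $j\geq 1$, be the restriction of $u$ to the set $j\leq m_{b,w}<j+1$, and let $r=(|x|-b-|t|)/w$. Part a) with $\eta =1/w$ gives $|e^{r-j}\cos (t\omega )u_{j}|_{2}\leq C|u_{j}|_{2}$. Since $1+r_{+}\leq 1+j+e^{r-j}$, the left side of (\ref{2}) is at most $C\sum j|u_{j}|_{2}$. The Cauchy-Schwarz inequality gives (\ref{2}).

Choose a Schwartz function $h$ such that $\int h(s)e^{is\rho }ds$ equals one for $1/2\leq \rho \leq 2$ and zero for $\rho \leq 0$. For $u$ as in b),
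\begin{equation*}
e^{it\omega }u=2\int h(s)\cos (t^{\prime }\omega )u\,ds,\qquad t^{\prime }=t+s/N.
\end{equation*}
We apply (\ref{2}) with $t^{\prime }$ and $w^{\prime }=2w(1+|s|)$. Since $m_{b+t,w}\leq C(1+|s|)m_{b+|t^{\prime }|,w^{\prime }}$ and $m_{b,w^{\prime }}\leq m_{b,w}$, integration in $s$ gives b). The Lemma is proved.

Integration of a) in $t$ gives the same bound for $E(t)$ with the factor $\lambda ^{-1}$. In particular,
\begin{equation}
|E(t,x)|+|E_{t}(t,x)|\leq Ce^{Ct-|x|}.  \label{3}
\end{equation}
Problem (\ref{1}) is locally solvable in the norm $|e^{\varphi }v|_{2}$, and Gronwall's inequality shows that
\begin{equation}
|e^{\varphi }v(t)|_{2}\leq C_{\eta }\varepsilon \exp \Big(\lambda t+\lambda ^{-1}\int_{0}^{t}|v(s)|_{\infty }^{p-1}ds\Big).  \label{4}
\end{equation}
Thus the solution decays exponentially in $x$ as long as it exists.

The last Lemma of this section separates the frequencies which produce caustics. Let $\Omega =\{k:\omega (k)\geq N_{0}\}$.

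\begin{lemma}
\label{l3}Let $d=3$, $\tau \geq 1$ and $\delta =\tau ^{-1/5}$. There is a smooth function $\zeta _{\tau }(k)$, $0\leq \zeta _{\tau }\leq 1$, with the following properties.

a) If $\hat{u}$ is supported in $\Omega $, then $|(1-\zeta _{\tau })u|_{2}^{2}\leq C\delta |u|_{2}(|u|_{2}+|xu|_{2})$.

b) If $a$ is a fixed smooth function supported in $\Omega $, then
\begin{equation*}
\Big|\int e^{i(t\omega +xk)}a\zeta _{\tau }dk\Big|\leq C\tau ^{-13/10},\qquad \tau \leq 1+t<2\tau ,\ x\in Z^{3}.
\end{equation*}
\end{lemma}

\textbf{Proof.} We may assume that $\tau $ is large. Let $\nu (k)$ be the smallest absolute value of an eigenvalue of the Hessian $\omega ^{\prime \prime }(k)$. This function is Lipschitz near $\Omega $. By mollification we obtain $\zeta _{\tau }$ with derivatives of order $j$ bounded by $C_{j}\delta ^{-j}$ such that, on $\Omega $, $\zeta _{\tau }=0$ where $\nu \leq \delta $ and $\zeta _{\tau }=1$ where $\nu \geq 2\delta $.

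Write $c_{j}=\cos k_{j}$, $s_{j}=\sin k_{j}$ and $V=\nabla \omega =(s_{j}/\omega )$. Then
\begin{equation*}
M:=\omega \omega ^{\prime \prime }=\mathrm{diag}(c_{j})-VV^{T}.
\end{equation*}
We claim that $M\neq 0$ for $k\neq 0$, and that at each point where $\det M=0$ some directional derivative $\partial _{e}M$ is definite on $\ker M$.

Suppose that some $c_{i}=0$. Then $V_{i}\neq 0$, so $M\neq 0$. If $Mn=0$, the $i$-th row gives $Vn=0$, and then $c_{j}n_{j}=0$ for all $j$. For $e=(s_{j})$ we obtain $(\partial _{e}Mn,n)=-\sum s_{j}^{2}n_{j}^{2}=-|n|^{2}$. Suppose now that all $c_{j}\neq 0$. Then $\dim \ker M\leq 1$ and
\begin{equation*}
\det M=\omega ^{-2}c_{1}c_{2}c_{3}\Big(6-\sum (c_{j}+1/c_{j})\Big).
\end{equation*}
The gradient of the last factor is $(-s_{j}^{3}/c_{j}^{2})$. It vanishes only if $V=0$, and then $M$ is invertible. This proves the claim.

Thus, near a degenerate point, the small eigenvalues of $M$ are monotone along the lines parallel to $e$, with derivatives bounded away from zero. Therefore the set $\Omega \cap \{\nu \leq 2\delta \}$ is covered by finitely many fixed cylinders, and it meets each segment parallel to the axis of a cylinder in a set of length at most $C\delta $. On such a segment, $\sup |\hat{u}|^{2}\leq C\int (|\hat{u}|^{2}+|\hat{u}||\nabla \hat{u}|)$. This gives a).

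To prove b), put $\Phi =\omega +xk/t$ and fix a small $c>0$. If $\nu (k)\geq \delta $, the image of the ball of radius $c\delta $ about $k$ under $\nabla \Phi $ contains the ball of radius $c\delta ^{2}/2$ about $\nabla \Phi (k)$. Hence either $|\nabla \Phi (k)|\geq c\delta ^{2}/2$, or $k$ lies within $c\delta $ of a critical point $k^{\ast }$ with $\nu (k^{\ast })\geq \delta /2$. The number of such critical points is bounded by Bezout's theorem, since they give simple solutions of the system
\begin{equation*}
ts_{j}+x_{j}\omega =0,\qquad s_{j}^{2}+c_{j}^{2}=1,\qquad \omega ^{2}=6-2\sum c_{j}.
\end{equation*}
We split the amplitude into pieces supported in the balls $|k-k^{\ast }|\leq 2c\delta $ and a piece on which $|\nabla \Phi |\geq c\delta ^{2}/2$. For the latter, each integration by parts gains $(t\delta ^{4})^{-1}\leq C\tau ^{-1/5}$, so its contribution is $O(\tau ^{-\infty })$.

In the ball about $k^{\ast }$ put $A=\omega ^{\prime \prime }(k^{\ast })$ and $k=k^{\ast }+\delta ^{3/2}|A|^{-1/2}\xi $. The Hessian of $\delta ^{-3}\Phi $ in $\xi $ equals $\mathrm{sgn}A+O(c)$, so the gradient has length at least $|\xi |/2$. The higher derivatives of $\delta ^{-3}\Phi $ and all derivatives of the amplitude are bounded. Integration by parts outside the ball $|\xi |\leq (t\delta ^{3})^{-1/2}$ bounds the integral in $\xi $ by $C(t\delta ^{3})^{-3/2}$. Together with the Jacobian this gives $Ct^{-3/2}|\det A|^{-1/2}$. Since $M\neq 0$, one eigenvalue of $A$ is bounded away from zero, and $|\det A|^{-1/2}\leq C\delta ^{-1}$. The Lemma is proved.

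\textbf{III. A weighted estimate in dimension three. }In this section $d=3$ and\begin{equation*}
p_{0}=1+\sqrt{2},\qquad q=p_{0}+1,\qquad \theta =1-\frac{2}{q}=\frac{1}{p_{0}}=\sqrt{2}-1,\qquad \gamma =\frac{\theta }{q}.
\end{equation*}
These numbers satisfy
\begin{equation}
p_{0}q^{\prime }=q,\qquad p_{0}\gamma =\frac{1}{q},\qquad \gamma =\theta -\frac{1}{q},\qquad 2\gamma <\frac{1}{q}<\theta .  \label{5}
\end{equation}
Put
\begin{equation*}
R=2+t+|x|,\qquad D=1+\big|t-|x|\big|,\qquad W=(RD)^{\gamma }\log ^{3}R.
\end{equation*}

\begin{theorem}
\label{tw}$\Vert W\mathcal{E}F\Vert _{q}\leq C\Vert W^{p_{0}}F\Vert _{q^{\prime }}$ for every $F$ for which the right side is finite.
\end{theorem}

The proof rests on an $l^{2}$ estimate for waves emitted near the cone. Let $N$ run over the dyadic numbers $N\leq N_{0}$ and the number $1$, and put
\begin{equation*}
Q_{N}=\frac{N}{\omega }\big[\chi (\omega /N)-\chi (2\omega /N)\big]\ \ (N\leq N_{0}),\qquad Q_{1}=\frac{1-\chi (\omega /N_{0})}{\omega }.
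\end{equation*}
Then $E(t)=\sum_{N}N^{-1}\sin (t\omega )Q_{N}$. The kernel of $Q_{N}$ is real, and it is bounded by $C_{j}N^{3}(1+N|x|)^{-j}$ for every $j$. For dyadic $L\geq 2$, $1\leq S\leq L$ and $\tau \geq 1$, we denote by $\Pi _{L,S}$ the set where $L\leq R<2L$ and $S\leq D<2S$, and we put
\begin{equation*}
\ell =\min (\tau ,L),\qquad \varkappa =\min (1,NL),\qquad \mu =1+N^{3}\tau .
\end{equation*}

\begin{lemma}
\label{l4}Fix $t\geq 0$. Let $F(s,x)$ be supported in the part of $\Pi _{L,S}$ where $\tau \leq 1+t-s<2\tau $, and let
\begin{equation*}
z=\int e^{\pm i(t-s)\omega }Q_{N}F(s)ds.
\end{equation*}
If $N\leq N_{0}$, then
\begin{equation}
|z|_{2}^{2}\leq C\ell NS\varkappa \Vert F\Vert _{2}^{2},\qquad |D(t,\cdot )^{1/2}z|_{2}^{2}\leq C\mu LS\varkappa \Vert F\Vert _{2}^{2}.  \label{6}
\end{equation}
If $N=1$, then
\begin{equation}
|z|_{2}^{2}\leq CS\Vert F\Vert _{2}^{2},\qquad |(1-\zeta _{\tau })z|_{2}^{2}\leq C\tau ^{-1/5}LS\Vert F\Vert _{2}^{2}.  \label{7}
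\end{equation}
\end{lemma}

\textbf{Proof.} By complex conjugation it is enough to take the plus sign. Let $\Vert F\Vert _{2}=1$, and put
\begin{equation*}
h=2S+1/N,\qquad L_{1}=L+1/N,\qquad B=\min (1,NS)\varkappa ^{2}.
\end{equation*}
The function $F(s)$ is supported in a spherical shell of thickness at most $4S$ and radius at most $2L$. A ball of radius $1/N$ contains at most $CBN^{-3}$ lattice points of this shell. Let $m(x)=1+\big||x|-s\big|/h$. If $y$ lies in the shell, then $m(x)\leq 2+N|x-y|$. Hence Schur's test gives
\begin{equation}
|m^{2}Q_{N}F(s)|_{2}^{2}\leq CB|F(s)|_{2}^{2}.  \label{8}
\end{equation}
The variable $s$ ranges over an interval of length at most $2\ell $, so the first estimate in (\ref{6}) follows.

We shift the time: $\bar{s}=s+h$, $\bar{t}=t+h$. On $\Pi _{L,S}$ the number $\bar{s}$ is comparable to $L_{1}$. Put
\begin{equation*}
G(s)=e^{-i\bar{s}\omega }Q_{N}F(s),\qquad X=\int G(s)ds=e^{-i\bar{t}\omega }z.
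\end{equation*}
The Fourier transforms of these functions are smooth and vanish near $k=0$. On such functions $e^{-is\omega }xe^{is\omega }=x-sV$, where $V=\nabla \omega $. Therefore
\begin{equation*}
K(s):=e^{-i\bar{s}\omega }\Big(\bar{s}-\frac{|x|^{2}}{\bar{s}}\Big)e^{i\bar{s}\omega }=\bar{s}a+(xV+Vx)-\frac{|x|^{2}}{\bar{s}},
\end{equation*}
where $a=1-|V|^{2}=\omega ^{-2}\sum (1-\cos k_{j})^{2}$ is comparable to $\omega ^{2}$. In particular,
\begin{equation}
K(s)-K(\sigma )=(s-\sigma )\Big(a+\frac{|x|^{2}}{\bar{s}\bar{\sigma}}\Big).  \label{9}
\end{equation}
Since $\bar{s}\geq h$, we have $\big|\bar{s}-|x|^{2}/\bar{s}\big|\leq Chm^{2}$. Thus (\ref{8}) gives
\begin{equation}
\Vert G\Vert _{2}\leq CB^{1/2},\qquad \Vert KG\Vert _{2}\leq ChB^{1/2}.  \label{10}
\end{equation}

The operators $K(s)$ are symmetric, so (\ref{9}) implies that
\begin{equation*}
(aG(s),G(\sigma ))+\frac{(xG(s),xG(\sigma ))}{\bar{s}\bar{\sigma}}=\frac{(K(s)G(s),G(\sigma ))-(G(s),K(\sigma )G(\sigma ))}{s-\sigma }.
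\end{equation*}
We multiply this by $\beta (s)\beta (\sigma )$, where $\beta $ is any bounded real function, and integrate in $s$ and $\sigma $ in the sense of the principal value. The Hilbert transform is bounded on $L^{2}(R;l^{2})$. Hence, by (\ref{10}),
\begin{equation}
\Big|a^{1/2}\int \beta G\,ds\Big|_{2}^{2}+\Big|x\int \beta G\,\frac{ds}{\bar{s}}\Big|_{2}^{2}\leq ChB\sup |\beta |^{2}.  \label{11}
\end{equation}
The choices $\beta =1$ and $\beta =\bar{s}$ give
\begin{equation}
|a^{1/2}X|_{2}^{2}\leq ChB,\qquad |xX|_{2}^{2}\leq CL_{1}^{2}hB.  \label{12}
\end{equation}
If $N=1$, then $B=1$, $h\leq 3S$, $L_{1}\leq 2L$, and $a\geq c>0$ on the support of $\hat{X}$. Thus (\ref{7}) follows from (\ref{12}) and Lemma \ref{l3}a) applied to $X$.

It remains to prove the second estimate in (\ref{6}). By (\ref{9}),
\begin{align*}
(K(t)X,X)=\int (K(s)G(s),X)ds& +\Big(a\int (t-s)G\,ds,X\Big) \\
& +\Big(x\int \big(1-\bar{s}/\bar{t}\,\big)G\,\frac{ds}{\bar{s}},xX\Big).
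\end{align*}
By (\ref{10}), the first two terms are $O(hL_{1}B)$ and $O(\tau N^{2}L_{1}B)$. By (\ref{11}) and (\ref{12}), the third one is $O(hL_{1}B)$. So, with $w=h+\tau N^{2}$,
\begin{equation}
\sum_{x}\big(\bar{t}-|x|^{2}/\bar{t}\,\big)|z(x)|^{2}\leq CwL_{1}B.  \label{13}
\end{equation}
The weight here is negative outside the cone, and we control this region by Lemma \ref{l2}b) with $b=s$. It applies because $w\geq 1/N$ and $w^{3}\geq \tau $. Since $m_{s,w}\leq m$, this Lemma and (\ref{8}) give
\begin{equation}
|m_{t,w}z|_{2}^{2}\leq CL_{1}B.  \label{14}
\end{equation}
We have $\tau \leq 1+t\leq \bar{t}$, so $w\leq 2\bar{t}$ and $(|x|^{2}/\bar{t}-\bar{t}\,)_{+}\leq Cwm_{t,w}^{2}$. Consequently,
\begin{equation*}
D(t,x)\leq 1+h+\big|\bar{t}-|x|^{2}/\bar{t}\,\big|\leq \bar{t}-|x|^{2}/\bar{t}+Cwm_{t,w}^{2}.
\end{equation*}
Now (\ref{13}) and (\ref{14}) imply that $|D^{1/2}z|_{2}^{2}\leq CwL_{1}B$. Finally, $w\leq \mu h$, $h\min (1,NS)\leq 3S$ and $L_{1}\varkappa \leq 2L$. The Lemma is proved.

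\textbf{Proof of Theorem \ref{tw}.} It is enough to show that
\begin{equation}
\Vert W\mathcal{E}F\Vert _{q}\leq C(LS)^{1/q}\log ^{5}L\,\Vert F\Vert _{q^{\prime }}  \label{15}
\end{equation}
when $F$ is supported in $\Pi _{L,S}$. Indeed, $W^{p_{0}}\geq (LS)^{1/q}\log ^{3p_{0}}L$ on $\Pi _{L,S}$. There are $O(\log L)$ values of $S$ for each $L$, and the sum of $\log ^{6-3p_{0}}L$ over dyadic $L$ converges because $3p_{0}>7$.

Let $\mathcal{E}_{\tau }F$ be the part of the integral $\mathcal{E}F$ where $\tau \leq 1+t-s<2\tau $, and let $T=\max (\tau ,L)$. This function vanishes for $t>4T$. By (\ref{3}), the region $|x|\geq C_{1}T$ contributes at most $Ce^{-T}\Vert F\Vert _{q^{\prime }}$ to $\Vert W\mathcal{E}_{\tau }F\Vert _{q}$ if $C_{1}$ is large, and this is summable in $\tau $. In the remaining region
\begin{equation}
W\leq CT^{\gamma }D^{\gamma }\log ^{3}T\leq CT^{2\gamma }\log ^{3}T.  \label{16}
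\end{equation}
There we write $\mathcal{E}_{\tau }=\sum_{N}\mathcal{E}_{\tau ,N}$ according to the decomposition of $E(t)$. For each $t$, Lemma \ref{l4} will be applied to the restriction $F^{t}$ of $F$ to the set $\tau \leq 1+t-s<2\tau $. Note that $\int \Vert F^{t}\Vert _{2}^{2}dt\leq \tau \Vert F\Vert _{2}^{2}$.

Let $N\leq N_{0}$. Lemma \ref{l1} gives
\begin{equation*}
\Vert \mathcal{E}_{\tau ,N}F\Vert _{\infty }\leq CN\tau ^{-1}\mu ^{-1/2}\Vert F\Vert _{1}.
\end{equation*}
The two estimates (\ref{6}) and H\"{o}lder's inequality give
\begin{equation*}
\iint D^{\theta }|\mathcal{E}_{\tau ,N}F|^{2}\leq CN^{-2}\tau (\ell N)^{1-\theta }(\mu L)^{\theta }S\varkappa \Vert F\Vert _{2}^{2}.
\end{equation*}
We apply the Riesz-Thorin theorem, with the weight $D^{\theta }$ included in the measure on the target space. The first constant enters with the power $\theta $ and the second one with the power $1/q$. By (\ref{5}) the powers of $N$ cancel, and we obtain
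\begin{equation*}
\Vert D^{\gamma }\mathcal{E}_{\tau ,N}F\Vert _{q}\leq C\tau ^{-\gamma }(\ell /L)^{1/q-\gamma }\mu ^{\gamma -\theta /2}(LS\varkappa )^{1/q}\Vert F\Vert _{q^{\prime }}.
\end{equation*}
Since $1/q-\gamma >\gamma $, we have $\tau ^{-\gamma }(\ell /L)^{1/q-\gamma }\leq T^{-\gamma }$. Thus, by (\ref{16}), the contribution of all $N\leq N_{0}$ to (\ref{15}) is at most $C(LS)^{1/q}\Vert F\Vert _{q^{\prime }}$ times
\begin{equation*}
\sum_{N}\varkappa ^{1/q}\sum_{\tau }\frac{\log ^{3}T}{(1+N^{3}\tau )^{\theta /2-\gamma }}\leq C\sum_{N}\varkappa ^{1/q}\log ^{4}(L+1/N)\leq C\log ^{5}L.
\end{equation*}
The sum in $\tau $ converges because $\theta /2>\gamma $. The factor which makes it converge is absent in the continuous case.

Let $N=1$. The kernel of $\omega Q_{1}$ is summable, so by Proposition \ref{p1} the kernel of $\mathcal{E}_{\tau ,1}$ is $O(\tau ^{-7/6})$. Interpolation with the first estimate in (\ref{7}) gives
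\begin{equation*}
\Vert \mathcal{E}_{\tau ,1}F\Vert _{q}\leq C\tau ^{1/q-7\theta /6}S^{1/q}\Vert F\Vert _{q^{\prime }}.
\end{equation*}
The exponent of $\tau $ is negative and $2\gamma <1/q$. Hence, by (\ref{16}), the terms with $\tau \leq L$ contribute at most $C(LS)^{1/q}\Vert F\Vert _{q^{\prime }}$.

For $\tau >L$ we split the operator by means of $\zeta _{\tau }$. By Lemma \ref{l3}b), whose proof applies to both signs of $\omega $, the kernel of $\zeta _{\tau }\mathcal{E}_{\tau ,1}$ is $O(\tau ^{-13/10})$. Therefore the kernel of $(1-\zeta _{\tau })\mathcal{E}_{\tau ,1}$ is $O(\tau ^{-7/6})$. Interpolation with the two estimates (\ref{7}) gives
\begin{equation*}
\tau ^{2\gamma }\Vert \mathcal{E}_{\tau ,1}F\Vert _{q}\leq C\tau ^{2\gamma +1/q}\big(\tau ^{-13\theta /10}+\tau ^{-7\theta /6-1/(5q)}\big)(LS)^{1/q}\Vert F\Vert _{q^{\prime }}.
\end{equation*}
The total exponents of $\tau $ are $(12\theta -5)/10$ and $(43\theta -18)/30$. Both are negative, since $\theta <5/12<18/43$. So these terms remain summable after multiplication by $\log ^{3}\tau $. This proves (\ref{15}) and the Theorem.

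\textbf{IV. Blow-up. }In this section we assume that
\begin{equation}
\sum_{x}f(x)\geq 0,\qquad (f,g)\neq (0,0).  \label{17}
\end{equation}

\begin{theorem}
\label{tblow}Under condition (\ref{17}), the solution of (\ref{1}) blows up in each of the following cases:

1) $d=2$, $1<p\leq 7/2$, and $\varepsilon >0$ is arbitrary;

2) $d=3$, $1<p<1+\sqrt{2}$, and $\varepsilon >0$ is arbitrary;

3) $d\geq 4$, $1<p<1+4/d$, and $\varepsilon >0$ is small enough.
\end{theorem}

Suppose that $v$ is global. Three Lemmas will lead to a contradiction. If $\psi \in C^{2}([0,\infty );l^{\infty })$ vanishes for large $t$, then integration by parts gives
\begin{equation}
\Lambda (\psi ):=\varepsilon \sum_{x}(f\psi -g\psi _{t})|_{t=0}+\iint |v|^{p}\psi =\iint v\,\Box \psi .  \label{18}
\end{equation}
Put
\begin{equation*}
I(T)=\iint_{t+|x|\leq T}|v|^{p},\qquad \alpha =d+1-2p^{\prime }.
\end{equation*}
By (\ref{17}), $I(T)>0$ for large $T$. The first Lemma is the standard estimate which leads to Kato's exponent (compare \cite{mp}, \cite{mps}).

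\begin{lemma}
\label{l5}We have $\alpha \geq 0$, and $I(T)\leq CT^{\alpha }$ for $T\geq 1$.
\end{lemma}

\textbf{Proof.} Take $\psi =\chi (t/T)^{2p^{\prime }}\exp (1-\sqrt{1+|x|^{2}/T^{2}})$. Then
\begin{equation*}
|\Box \psi |\leq CT^{-2}\chi (t/T)^{2p^{\prime }-2}e^{-|x|/T}.
\end{equation*}
By Young's inequality, the right side of (\ref{18}) is at most $\frac{1}{2}\iint |v|^{p}\psi +CT^{\alpha }$. By (\ref{17}), the term with the data is at least $-CT^{-2}$. Hence $I(T)\leq C(T^{\alpha }+T^{-2})$. If $\alpha <0$, this forces $v=0$. The Lemma is proved.

\begin{lemma}
\label{l6}Let $d=2$ or $3$, and let $\beta =3d+1-2p(d-1)$. There is $\sigma >0$ such that for all large $S$,
\begin{equation*}
S^{\beta }I(S)^{p}\leq C\iint_{t+|x|\leq S^{3}}\Big(\frac{S+t+|x|}{S^{3}}\Big)^{\sigma }|v|^{p}.
\end{equation*}
\end{lemma}

\textbf{Proof.} Let $h(s)=\chi (|s|)$, and let $\Psi (t,x)$ be the mean value of $h(t-nx)$ over the unit vectors $n$. This is a nonnegative solution of the Euclidean wave equation, and $\Psi =1$ for $|t|+|x|\leq 1$. For $t\geq 0$ its derivatives of order $j\geq 0$ satisfy
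\begin{equation}
|\partial ^{j}\Psi |\leq C_{j}(1+t+|x|)^{-(d-1)/2}\big(1+\big|t-|x|\big|\big)^{(d-3)/2-j}.  \label{19}
\end{equation}
Indeed, each of them has the form
\begin{equation*}
\int_{-1}^{1}h^{(j)}(t-|x|u)(1-u^{2})^{(d-3)/2}P(u)du,
\end{equation*}
where $P$ is a polynomial of degree at most $j$ with bounded coefficients. The integral vanishes if $|x|<t-2$. If $\big|t-|x|\big|\leq 4$, only the values $1-u\leq 6/|x|$ contribute. If $|x|>t+4$, then $1-u^{2}$ is comparable to $1-t/|x|$ on the support of the integrand, and we integrate by parts $j$ times. In all cases we get (\ref{19}).

Let $\zeta (t,x)\geq 0$ be smooth, equal to one for $|t|+|x|\leq 1/2$ and to zero for $|t|+|x|\geq 3/4$. Put $T=S^{3}$ and
\begin{equation*}
\psi =\zeta (t/T,x/T)\Psi (t/S,x/S),\quad R_{S}=S+t+|x|,\quad D_{S}=S+\big|t-|x|\big|.
\end{equation*}
For large $S$ we have $\psi =1$ where $t+|x|\leq S$, and $\Box \psi =0$ where $t+|x|>T$. So (\ref{17}) and (\ref{18}) give $I(S)\leq \iint |v||\Box \psi |$.

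By (\ref{19}), the derivatives of order $j$ of $\Psi (t/S,x/S)$ are bounded by $CSR_{S}^{-(d-1)/2}D_{S}^{(d-3)/2-j}$. The Euclidean wave operator applied to $\psi $ leaves only terms in which $\zeta $ is differentiated. The difference between the lattice and the Euclidean Laplacians is bounded by the fourth derivatives of $\psi $ within distance one. Since $S\leq D_{S}\leq 2T$, we obtain
\begin{equation*}
|\Box \psi |\leq CSR_{S}^{-\frac{d-1}{2}}D_{S}^{\frac{d-3}{2}}\Big(\frac{1}{TD_{S}}+\frac{1}{D_{S}^{4}}\Big)\leq CS^{-2}R_{S}^{-\frac{d-1}{2}}D_{S}^{\frac{d-5}{2}}.
\end{equation*}
By Lemma \ref{l5}, $p^{\prime }\leq (d+1)/2$, so $d-p^{\prime }(d-1)/2>0$. Also $p^{\prime }(5-d)/2>1$. Hence for small $\sigma >0$,
\begin{equation*}
\iint \Big((T/R_{S})^{\sigma /p}|\Box \psi |\Big)^{p^{\prime }}\leq CS^{-2p^{\prime }}T^{d-p^{\prime }\frac{d-1}{2}}S^{1-p^{\prime }\frac{5-d}{2}}=CS^{-\beta /(p-1)}.
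\end{equation*}
H\"{o}lder's inequality completes the proof.

\begin{lemma}
\label{l7}Let $d\geq 4$, $p<2$ and $\delta >0$. If $\varepsilon $ is small enough, then
\begin{equation*}
\iint_{|x|>(1+\delta )t}|v|^{p}<\infty .
\end{equation*}
\end{lemma}

\textbf{Proof.} We first use Levine's concavity argument \cite{l} to show that a global solution is small on average. The energy
\begin{equation}
H=\frac{1}{2}|v_{t}|_{2}^{2}+\frac{1}{2}|\omega v|_{2}^{2}-\frac{1}{p+1}\sum_{x}|v|^{p}v  \label{20}
\end{equation}
is conserved, and $2H\leq b^{2}$ with $b=C\varepsilon $. For $\rho =|v|_{2}$ we have
\begin{equation}
(\rho ^{2})^{\prime \prime }=(p+3)|v_{t}|_{2}^{2}+(p-1)|\omega v|_{2}^{2}-2(p+1)H.  \label{21}
\end{equation}
Where $\rho >0$, this implies that $2\rho \rho ^{\prime \prime }\geq (p+1)((\rho ^{\prime })^{2}-b^{2})$. Suppose that $\rho ^{\prime }>b$ at such a point. From then on $\rho ^{\prime }$ and $((\rho ^{\prime })^{2}-b^{2})\rho ^{-p-1}$ do not decrease. So $\rho ^{\prime }\geq c\rho ^{(p+1)/2}$, which is impossible for a global solution. Hence $\rho ^{\prime }\leq b$ wherever $\rho >0$, and $(\rho ^{2})^{\prime }\leq C\varepsilon ^{2}(1+t)$.

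We integrate (\ref{21}) and use the inequality $|v|_{\infty }\leq C|\omega v|_{2}$, which holds because $\omega ^{-1}\in L^{2}$. This gives $\int_{0}^{t}|v|_{\infty }^{2}ds\leq C\varepsilon ^{2}(1+t)$, and by H\"{o}lder's inequality
\begin{equation*}
\int_{0}^{t}|v|_{\infty }^{p-1}ds\leq C\varepsilon ^{p-1}(1+t).
\end{equation*}
In (\ref{4}) we choose $\eta $ so that $\lambda \leq (1+\delta /4)\eta $, and then $\varepsilon $ so that $C\varepsilon ^{p-1}/\lambda \leq \delta \eta /4$. We obtain $|v(t,x)|\leq Ce^{\eta ((1+\delta /2)t-|x|)}$. The Lemma is proved.

\textbf{Proof of Theorem \ref{tblow}.} In cases 1) and 2) we have $\beta \geq 0$. If $I$ were bounded, the right side in Lemma \ref{l6} would tend to zero by dominated convergence, and $v$ would vanish. Therefore
\begin{equation}
I(T)\rightarrow \infty ,\qquad I(S^{3})\geq cS^{\beta }I(S)^{p}\quad \text{for large }S.  \label{22}
\end{equation}

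Let $d=2$. Since $I$ is unbounded, Lemma \ref{l5} shows that $\alpha >0$, i.e., $p>3$. Put $S_{j}=S_{0}^{3^{j}}$ and $u_{j}=\log (c^{1/(p-1)}I(S_{j}))$, where $S_{0}$ is so large that (\ref{22}) applies and $u_{0}>0$. Then $u_{j+1}\geq pu_{j}$, so $u_{j}\geq p^{j}u_{0}$. But Lemma \ref{l5} gives $u_{j}\leq C3^{j}$. This proves 1).

Let $d=3$ and $r=\liminf_{T\rightarrow \infty }\log I(T)/\log T$. Then $0\leq r\leq \alpha $, and (\ref{22}) gives $3r\geq \beta +pr$. Hence
\begin{equation*}
\frac{10-4p}{3-p}\leq r\leq \frac{2p-4}{p-1}.
\end{equation*}
This implies $p^{2}-2p-1\geq 0$, contrary to the assumption. This proves 2).

Consider case 3), and put $\kappa =d/2-1$. The condition $p<1+4/d$ means that $\alpha <\kappa $. We construct a solution of $\Box \psi =0$ whose real part is positive in a cone slightly wider than $|x|\leq t$. Let
\begin{equation*}
\psi (t,x)=c_{0}\int e^{i(t\omega (k)+xk)}|k|^{\kappa -d}\chi (|k|/N_{0})dk=\sum_{N\leq N_{0}}\psi _{N}(t,x),\qquad x\in R^{d},
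\end{equation*}
where $\psi _{N}$ contains the cutoff $\chi (|k|/N)-\chi (2|k|/N)$, and the complex constant $c_{0}$ is chosen below. By Lemma \ref{l1},
\begin{equation}
|\psi _{N}|+N^{-1}|\partial _{t}\psi _{N}|\leq CN^{\kappa }(1+Nt)^{-\kappa -1/2}(1+N^{3}t)^{-1/2}.  \label{23}
\end{equation}
Hence $\sum_{N}|\psi _{N}|\leq Ct^{-\kappa }$ and $|\psi _{t}|\leq Ct^{-\kappa -1/2}$.

The same Lemma shows that insertion of the factor $\chi (t|k|/M)$ into the integral changes $t^{\kappa }\psi $ by $O(M^{-1/2})$, uniformly in $t$ and $x$. Also $t\omega (k/t)\rightarrow |k|$ uniformly on bounded sets. Therefore $t^{\kappa }\psi (t,ty)$ converges as $t\rightarrow \infty $, uniformly in $y\in R^{d}$, to the continuous function
\begin{equation*}
\Theta (y)=\lim_{M\rightarrow \infty }c_{0}\int e^{i(|k|+yk)}|k|^{\kappa -d}\chi (|k|/M)dk.
\end{equation*}
If $|y|<1$, the integral along the ray with direction $n$ tends to $\Gamma (\kappa )e^{i\pi \kappa /2}(1+yn)^{-\kappa }$, uniformly in $n$. We choose $c_{0}$ so that $\Theta (0)=1$. Then for $|y|<1$ the number $\Theta (y)$ is the mean value of $(1+yn)^{-\kappa }$, and $\Theta (y)\geq 1$ by Jensen's inequality. By continuity there is $\delta =\delta (d)>0$ such that $\mathrm{Re}\,\Theta \geq 1/2$ for $|y|\leq 1+\delta $.

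Let $\varepsilon $ be so small that Lemma \ref{l7} holds with this $\delta $. Together with Lemma \ref{l5} it gives
\begin{equation}
\iint_{t\leq T}|v|^{p}\leq CT^{\alpha }\ \ (T\geq 1),\qquad \iint (1+t)^{-\kappa }|v|^{p}<\infty .  \label{24}
\end{equation}

We now show that $v$ radiates nothing at the frequencies present in $\psi $. Fix $N$ and $s\geq 1$, and let $u(t,x)=\psi _{N}(s+t,x)$. The functions $u$ and $u_{t}$ are bounded in $l^{2}$, and by (\ref{23}) they are $O(t^{-d/2})$ in $l^{\infty }$. Since $p^{\prime }>2$, they are $O(t^{-d/2+d/p^{\prime }})$ in $l^{p^{\prime }}$. Thus (\ref{18}) and (\ref{24}) imply that
\begin{equation*}
|\Lambda (\chi (t/T)u)|\leq \frac{C}{T}\iint_{T\leq t\leq 2T}|v|(|u|+|u_{t}|)\leq CT^{\frac{\alpha }{p}-1-\frac{d}{2}+\frac{d+1}{p^{\prime }}}=CT^{\alpha -\kappa }.
\end{equation*}
Letting $T\rightarrow \infty $, we get $\Lambda (u)=0$. By (\ref{24}) we may sum over $N$. Hence
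\begin{equation*}
\Lambda (\phi _{s})=0,\qquad \phi _{s}(t,x)=s^{\kappa }\,\mathrm{Re}\,\psi (s+t,x).
\end{equation*}

The functions $\phi _{s}$ are uniformly bounded. As $s\rightarrow \infty $, we have $\phi _{s}\rightarrow 1$ and $\partial _{t}\phi _{s}\rightarrow 0$ pointwise. For large $s$, $\phi _{s}\geq 0$ in the cone $|x|\leq (1+\delta )t$. We use Fatou's lemma in this cone, and Lemma \ref{l7} with dominated convergence outside it. The result is
\begin{equation*}
\varepsilon \sum_{x}f(x)+\iint |v|^{p}\leq 0.
\end{equation*}
This contradicts (\ref{17}), and the proof of the Theorem is complete.

\textbf{V. Global solutions and the critical exponents. }We say that a global solution $v$ \emph{scatters} if $|v(t)|_{\infty }\rightarrow 0$ and there is a finite energy solution $v_{+}$ of $\Box v_{+}=0$ such that
\begin{equation*}
|\partial _{t}(v-v_{+})|_{2}+|\omega (v-v_{+})|_{2}\rightarrow 0,\qquad t\rightarrow \infty .
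\end{equation*}

\begin{theorem}
\label{tlast}The global powers on $Z^{2}$ are exactly the numbers $p>7/2$. The global powers on $Z^{3}$ are exactly the numbers $p\geq 1+\sqrt{2}$. For these powers and small $\varepsilon $, the solution of (\ref{1}) scatters and satisfies
\begin{equation*}
\Vert v\Vert _{p}\leq C\varepsilon \quad (d=2),\qquad \Vert Wv\Vert _{q}\leq C\varepsilon \quad (d=3),
\end{equation*}
where $W$ and $q$ are defined in section III.
\end{theorem}

\textbf{Proof.} The other powers are excluded by Theorem \ref{tblow}. Write $v=\varepsilon v^{0}+\mathcal{E}(|v|^{p})$, where $v^{0}$ is the solution of the linear problem with the data $(g,f)$. We have
\begin{equation*}
v^{0}=\chi (t)v^{0}+\mathcal{E}F^{0},\qquad F^{0}=\Box \big((1-\chi (t))v^{0}\big).
\end{equation*}
By (\ref{3}), the functions $\chi v^{0}$ and $F^{0}$ are $O(e^{-|x|})$, and they vanish for $t\geq 2$. So only estimates for $\mathcal{E}$ are needed.

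Let $d=2$ and $p>7/2$. By Plancherel's theorem, $|E(t,\cdot )|_{2}^{2}\leq C\log (2+t)$. Together with Proposition \ref{p1} this gives
\begin{equation*}
|E(t,\cdot )|_{p}^{p}\leq C(1+t)^{-2(p-2)/3}\log (2+t),
\end{equation*}
which is integrable. Hence $\Vert \mathcal{E}F\Vert _{p}+\Vert \mathcal{E}F\Vert _{\infty }\leq C\Vert F\Vert _{1}$. Let $Y(T)=\Vert v\Vert _{p}+\Vert v\Vert _{\infty }$, with the norms taken over $t\leq T$. Then $Y\leq C\varepsilon +CY^{p}$.

Let $d=3$ and $p\geq p_{0}$. Since $W^{p_{0}q}\geq (2+t)\log ^{3p_{0}q}(2+t)$, H\"{o}lder's inequality gives
\begin{equation}
\int_{0}^{\infty }|F(t)|_{q^{\prime }}dt\leq C\Vert W^{p_{0}}F\Vert _{q^{\prime }}.  \label{25}
\end{equation}
The norm $|E(t,\cdot )|_{2}$ is bounded, so by Proposition \ref{p1} the norm $|E(t,\cdot )|_{q}$ is bounded and tends to zero. Thus $\Vert \mathcal{E}F\Vert _{\infty }$ is also bounded by a multiple of the right side of (\ref{25}). Let $Y(T)=\Vert Wv\Vert _{q}+\Vert v\Vert _{\infty }$, with the norms taken over $t\leq T$. As long as $Y\leq 1$, we have $|v|^{p}\leq |v|^{p_{0}}$, and therefore $\Vert W^{p_{0}}|v|^{p}\Vert _{q^{\prime }}\leq Y^{p_{0}}$ on this time interval. Theorem \ref{tw} gives $Y\leq C\varepsilon +CY^{p_{0}}$.

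In both cases (\ref{4}) shows that $Y$ is finite and continuous on the interval of existence, and $Y(0)\leq C\varepsilon $. Hence $Y\leq 2C\varepsilon $ on the whole interval if $\varepsilon $ is small. In particular $v$ is bounded, so it is global.

Finally, $F=|v|^{p}$ belongs to $L^{1}([0,\infty );l^{r})$, where $r=1$ for $d=2$ and $r=q^{\prime }$ for $d=3$. Since $|E(t,\cdot )|_{r^{\prime }}$ is bounded and tends to zero, $|v(t)|_{\infty }\rightarrow 0$ by dominated convergence. Since $r\leq 2$, the derivative of $e^{-it\omega }(v_{t}+i\omega v)$, which equals $e^{-it\omega }F$, is integrable in $l^{2}$. So this function has a limit as $t\rightarrow \infty $, and the limit defines $v_{+}$. The Theorem is proved.

\textbf{Remark.} If $d\geq 3$ and $p\geq 1+4/(d-2)$, the Sobolev inequality gives $|v|_{p+1}\leq |v|_{2d/(d-2)}\leq C|\omega v|_{2}$. Conservation of the energy (\ref{20}) then shows that $p$ is a global power. Together with Theorem \ref{tblow}, this places the infimum of the global powers for $d\geq 4$ between $1+4/d$ and $1+4/(d-2)$. Whether it equals $1+4/d$ remains open.

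\end{document}
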